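\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exchangeable events of uniformly elliptic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10. Secondary 60G09, 60J50.}

\begin{abstract}
We give a sharp condition on the return probabilities of a transient, uniformly elliptic Markov chain under which its occupation numbers generate its exchangeable $\sigma$-field. In particular, a question of Kaimanovich has a positive answer for simple random walk on every bounded degree graph of spectral dimension greater than two. For every decay rate that fails the condition, we construct a reversible counterexample on a planar graph of maximal degree three.
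\end{abstract}

\maketitle

\section{Introduction}

Let $(X_n)_{n\ge0}$ be an irreducible, transient Markov chain on a countable set $V$, with transition probabilities $p(x,y)$ and a fixed starting point $o$. Its \emph{occupation numbers} are
\[
U(x)=\#\{n\ge0: X_n=x\},\qquad x\in V.
\]
An event is \emph{exchangeable} if it is given by a measurable set of sequences that is invariant under permutations of finitely many coordinates. These events form a $\sigma$-field $\cE$ containing $\sigma(U)$. We write $\cE=\sigma(U)$ when the two agree up to null sets. The chain is \emph{uniformly elliptic} if there is $\delta>0$ such that every nonzero $p(x,y)$ is at least $\delta$. Simple random walk on a bounded degree graph is the basic example.

Kaimanovich \cite{K} asked under what conditions $\cE=\sigma(U)$; see \cite{JLP} for the question in this generality. It comes from the study of Poisson boundaries of lamplighter groups \cite{KV}. The equality holds for simple random walk on transient Cayley graphs, by work of Lawler \cite{L}, James and Peres \cite{JP} and Blach\`ere \cite{Bl}. It also holds for nearest neighbour walks on trees, by James, Lyons and Peres \cite{JLP}. The analogous statement with transitions in place of states was conjectured by Diaconis and Freedman \cite{DF} and proved for all transient chains by Halberstam and Hutchcroft \cite{HH2}. That theorem leaves Kaimanovich's question open, because occupation numbers need not determine transition counts.

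The results on Cayley graphs rest on the following notion.

\begin{definition}[Strong cut time]
A time $n\ge1$ is a \emph{strong cut time} if $p(X_i,X_j)=0$ whenever $i<n<j$.
\end{definition}

At an ordinary cut time one only asks that the past and the future be disjoint. Halberstam and Hutchcroft \cite{HH1} proved that there are infinitely many ordinary cut times when the Green function decays fast enough along the trajectory. An ordinary cut time, however, may be lost when the same states are visited in another order.

Our conditions are stated in terms of
\[
r(n)=\PP(X_j=o\text{ for some }j\ge n).
\]

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible, transient, uniformly elliptic Markov chain with
\begin{equation}\label{eq:test}
\sum_{n\ge2}\frac{\log(1/r(n))}{n\log^2n}=\infty .
\end{equation}
Then $X$ almost surely has infinitely many strong cut times, and $\cE=\sigma(U)$.
\end{theorem}

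Since $r(n)\le\sum_{j\ge n}\PP(X_j=o)$, we obtain the following.

\begin{corollary}\label{cor:graphs}
If simple random walk on a connected graph of bounded degree satisfies $\PP(X_n=o)=O(n^{-1-\varepsilon})$ for some $\varepsilon>0$, then $\cE=\sigma(U)$.
\end{corollary}

No symmetry of the graph is needed. For $d\ge3$ the corollary covers every bounded degree graph roughly isometric to $\Z^d$ (see \cite{W}) and the infinite cluster of supercritical bond percolation on $\Z^d$ (see \cite{Ba}).

Condition \eqref{eq:test} cannot be weakened.

\begin{theorem}\label{thm:example}
Let $\rho\colon\N\to(0,1]$ be nonincreasing, with
\[
\sum_{n\ge2}\frac{\log(1/\rho(n))}{n\log^2n}<\infty .
\]
Then there is an irreducible, transient, reversible Markov chain with the following properties.
\begin{enumerate}
\item At each step it stays put or moves along an edge of a fixed planar graph of maximal degree three, and all its nonzero transition probabilities are at least $1/5$.
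\item $r(n)\le\rho(n)$ for all large $n$.
\item There is an $\cE$-measurable $\xi\in\{0,1\}$ such that $\PP(\xi\ne\zeta)\ge1/5$ for every $\sigma(U)$-measurable $\zeta\in\{0,1\}$. In particular, $\cE\ne\sigma(U)$.
\end{enumerate}
\end{theorem}

Together, the two theorems determine exactly which upper bounds on $r$ force a positive answer to Kaimanovich's question for uniformly elliptic chains. For example, the eventual bound
\[
r(n)\le\exp\big(-\log n/(\log\log n)^{a}\big)
\]
does so if and only if $a\le1$. Condition \eqref{eq:test} is not necessary for an individual chain, as the result on trees shows. The chains in Theorem \ref{thm:example} have unbounded conductances, and we do not know whether the decay assumption can be removed from Corollary \ref{cor:graphs}.

We prove Theorem \ref{thm:main} in Section \ref{sec:main}. Like Benjamini, Gurel-Gurevich and Schramm \cite{BGS} and Halberstam and Hutchcroft \cite{HH1}, we look for permanent drops of the probability of returning to $o$. The threshold \eqref{eq:test} is the one found in \cite{HH1} for ordinary cut times. To obtain strong cut times we measure the drops against every state to which the chain could have stepped, and we bound the descent on each scale by a maximal inequality.

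Section \ref{sec:tools} collects three lemmas, and Section \ref{sec:examples} contains the proof of Theorem \ref{thm:example}. The examples project onto birth-and-death chains with few cut times, of the kind studied in \cite{JLP,CFR}. A lack of cut times is not enough, since nearest neighbour walks on a half-line satisfy $\cE=\sigma(U)$. We therefore take two copies of a half-line and join them by long rungs. The occupation numbers reveal which rungs were crossed, but not in which direction, and this leaves one parity undetermined.

\section{Strong cut times of uniformly elliptic chains}\label{sec:main}

The link between strong cut times and exchangeable events is a result of James and Peres \cite{JP}, also stated in \cite[Section 1]{JLP}.

\begin{lemma}[James--Peres]\label{lem:JP}
If a transient Markov chain almost surely has infinitely many strong cut times, then $\cE=\sigma(U)$.
\end{lemma}

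We will use two standard facts about a filtration $(\cG_i)$. If $Y_i\ge0$ is $\cG_{i+1}$-measurable, then $\sum Y_i<\infty$ almost surely on the event $\{\sum\EE[Y_i\mid\cG_i]<\infty\}$. If the $Y_i$ are indicators, the converse holds too, by L\'evy's extension of the Borel--Cantelli lemma.

In this section $X$ is irreducible, transient and uniformly elliptic with constant $\delta$, and $(\cF_n)$ is its natural filtration. Put
\[
h(x)=\PP_x(X_j=o\text{ for some }j\ge0),\qquad Z_n=h(X_n).
\]
Then $Z$ is a positive supermartingale with $\EE Z_n=r(n)\to0$. Hence $Z_n\to0$ almost surely, and the maximal inequality gives
\begin{equation}\label{eq:max}
\PP_y(Z_j<b\text{ for all }j\ge0)\ge1-h(y)/b,\qquad y\in V,\ b>0 .
\end{equation}

Call $y$ a \emph{successor} of $x$ if $p(x,y)>0$. Every state has finitely many successors. Define
\[
m_0=1,\qquad m_n=\min\{h(y): y\text{ is a successor of }X_i\text{ for some }i<n\}\quad(n\ge1).
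\]
This sequence is nonincreasing and $0<m_n\le Z_n$. Moreover, for $n\ge1$,
\begin{equation}\label{eq:cut}
\text{if }Z_j<m_n\text{ for all }j>n,\text{ then }n\text{ is a strong cut time.}
\end{equation}

We divide time into trials. Let $T_0=0$ and
\[
b_i=m_{T_i},\qquad T_{i+1}=\min\{j>T_i: Z_j\ge b_i\text{ or }Z_j\le b_i/2\}.
\]
These stopping times are finite because $Z_j\to0$, and $T_i\ge i$. Write
\[
\cG_i=\cF_{T_i},\qquad S_i=\{Z_{T_{i+1}}\le b_i/2\},\qquad q_i=\PP(S_i\mid\cG_i),\qquad D_i=1-\frac{b_{i+1}}{b_i}.
\]
The descent $D_i$ during a trial is controlled by its success probability $q_i$.

\begin{lemma}\label{lem:trial}
For $0<t<1$ we have $\PP(D_i\ge t\mid\cG_i)\le q_i/(\delta t)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $j\ge T_i$ at which $X_j$ has a successor $y$ with $h(y)\le(1-t)b_i$. Then $\{D_i\ge t\}=\{\tau<T_{i+1}\}\in\cF_\tau$. On this event, given $\cF_\tau$, the chain steps to such a $y$ with probability at least $\delta$. By \eqref{eq:max}, the process $Z$ then stays below $b_i$ forever with probability at least $t$. If both happen, then $S_i$ occurs.
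\end{proof}

Summing over the trials gives a pathwise criterion.

\begin{proposition}\label{prop:pathwise}
Almost surely on the event
\begin{equation}\label{eq:pathwise}
\sum_{n\ge2}\frac{\log(1/Z_n)}{n\log^2n}=\infty
\end{equation}
there are infinitely many strong cut times.
\end{proposition}

\begin{proof}
Integrating Lemma \ref{lem:trial} over $(i+2)^{-2}<t<1$ gives
\[
\EE[D_i\mid\cG_i]\le(i+2)^{-2}+\frac{2q_i}{\delta}\log(i+2).
\]
Consider the event $\{\sum q_i<\infty\}$. Almost surely on it, $\sum D_i/\log(i+2)<\infty$. By Lemma \ref{lem:trial} with $t=1/2$, we also have $D_i<1/2$ for all large $i$, and for these $i$ we have $\log(b_i/b_{i+1})\le2D_i$. Since $Z_n\ge m_n\ge b_n$, it follows that
\[
\sum_{n\ge2}\frac{\log(1/Z_n)}{n\log^2n}
\le\sum_{n\ge2}\frac1{n\log^2n}\sum_{i<n}\log\frac{b_i}{b_{i+1}}
\le C\sum_{i\ge0}\frac{\log(b_i/b_{i+1})}{\log(i+2)}<\infty .
\]
Therefore, almost surely on \eqref{eq:pathwise}, we have $\sum q_i=\infty$ and infinitely many $S_i$ occur.

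Fix $n_0\ge1$ and let $A$ be the event that there is a strong cut time $n\ge n_0$. On $S_i$ we have $Z_j<b_i$ for $T_i<j\le T_{i+1}$. Thus \eqref{eq:max} and \eqref{eq:cut} show that $\PP(A\mid\cG_{i+1})\ge1/2$ on $S_i$, for every $i\ge n_0$. By L\'evy's zero--one law these conditional probabilities converge to $\one_A$. Hence $A$ occurs almost surely on \eqref{eq:pathwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a_n$ denote the terms of the series \eqref{eq:test}, and let $A_n=\{Z_n\le\sqrt{r(n)}\}$. Markov's inequality gives $\PP(A_n)\ge1-\sqrt{r(n)}\to1$. If we had $\sum a_n\one_{A_n}\le K<\infty$ on an event $A$ of positive probability, then
\[
K\ge\sum_n a_n\PP(A_n\cap A)=\infty .
\]
So $\sum a_n\one_{A_n}=\infty$ almost surely, which implies \eqref{eq:pathwise}. Proposition \ref{prop:pathwise} and Lemma \ref{lem:JP} finish the proof.
\end{proof}

\section{Path counts, parities and local times}\label{sec:tools}

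The first lemma is a form of the BEST theorem \cite{AB}. This correspondence between paths and trees is also used in \cite{JLP,HH2}.

\begin{lemma}\label{lem:BEST}
Consider a directed graph on a finite set $W$, with loops and distinguishable parallel edges allowed. Let $o,z\in W$ and let $\cT$ be a spanning tree directed away from $o$. Let $M\ge0$ be a finitely supported integer function on the edges such that $M+\one_\cT$ is a unit flow from $o$ to $z$. Consider the paths from $o$ that first enter each $x\ne o$ along $\cT$ and use each edge $e$ exactly $M(e)$ further times. Their number is
\[
\frac{\prod_{x\in W}\big(\sum_{e\text{ into }x}M(e)\big)!}{\prod_eM(e)!}.
\]
\end{lemma}

\begin{proof}
Reading such a path backwards gives, at every vertex, a list of its incoming edges with multiplicity, in which the tree edge comes last. The displayed number counts the systems of such lists.

Conversely, given the lists, walk backwards from $z$ using them in order. By the flow condition this walk can stop only at $o$, and then the unused edges form a circulation. All edges into $o$ have been used, hence so have all edges out of $o$. If the tree edge into $x$ has been used, then so have all edges into $x$, and hence all edges out of $x$. By induction along $\cT$, every edge has been used.
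\end{proof}

For the second lemma we need a theorem of Laguerre, see \cite[Part V, Chapter 1]{PS}: if a real polynomial $\sum\alpha_jz^j$ has only real zeros, then so does $\sum\alpha_jz^j/j!$. Multiplying first by $z^m$, we get the same conclusion for $\sum\alpha_jz^j/(j+m)!$ for every integer $m\ge0$.

\begin{lemma}\label{lem:parity}
Let $\lambda>0$, let $a_1,\dots,a_q,b_1,\dots,b_q$ be nonnegative integers, and put
\[
w(g)=\frac{\lambda^g}{\prod_{i=1}^q(a_i+g)!\,(b_i-g)!},\qquad g\in\Z,
\]
with $w(g)=0$ if some factorial has a negative argument. Let $L\ge1$ be an integer. Suppose that $w>0$ on $[-L,L+1]$ and that $|\log(w(g+1)/w(g))|\le1/L$ for $|g|\le L$. Then, with absolute constants $C,c>0$,
\[
\Big|\sum_g(-1)^gw(g)\Big|\le Ce^{-cL^2}\sum_gw(g).
\]
\end{lemma}

\begin{proof}
Let $a=\min a_i$ and $b=\min b_i$. The polynomial $\sum_j(\lambda z)^j/(j!(a+b-j)!)$ is a multiple of $(1+\lambda z)^{a+b}$. Apply Laguerre's theorem once for each remaining $a_i$. Then reverse the coefficients, apply it once for each remaining $b_i$, and reverse again. This shows that $\sum_gw(g)z^{g+a}$ has only real zeros, and they are negative.

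Consequently, a random variable $Y$ with law proportional to $w$ is a translate of a sum of independent Bernoulli variables. If $p_j$ are their parameters and $s^2=\operatorname{Var}Y$, then
\[
|\EE(-1)^Y|=\prod_j\sqrt{1-4p_j(1-p_j)}\le e^{-2s^2}.
\]

The ratios $w(g+1)/w(g)$ decrease on the support of $w$. Let $g^*$ maximize $w$. If $g^*\ge0$, the hypothesis gives $w\ge w(g^*)/e$ on $[g^*-L,g^*]$. If $g^*<0$, it gives the same on $[g^*,g^*+L]$. Thus every atom of $Y$ has mass at most $e/L$. Chebyshev's inequality now yields $3/4\le(4s+1)e/L$, and the lemma follows.
\end{proof}

The last lemma is a standard comparison of local times, cf.\ \cite{KKLV}. For a network we write $\pi(x)$ for the sum of the conductances at $x$, a loop being counted once. We refer to \cite[Chapter 2]{LP} for electrical networks.

\begin{lemma}\label{lem:local}
Consider the random walk on a locally finite, transient network. Suppose that $x\ne y$ have effective resistance at most $R$ in some finite subnetwork. Then, for every integer $u\ge1$ and every $0<\varepsilon<1$,
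\[
\PP\Big(U(x)>u,\ U(y)<(1-\varepsilon)u\frac{\pi(y)}{\pi(x)}\Big)\le\exp\Big(-\frac{\varepsilon^2u}{4\pi(x)R}\Big).
\]
\end{lemma}

\begin{proof}
Run the walk on a large finite ball, and let $Y$ be the number of visits to $y$ during one excursion from $x$. Then $\EE Y=\pi(y)/\pi(x)$. Given $Y>0$, it is geometric with mean at most $\pi(y)R$, so $\EE Y^2\le2\pi(y)R\,\EE Y$. Use
\[
\EE e^{-\lambda Y}\le\exp\big(-\lambda\EE Y+\lambda^2\EE Y^2/2\big)
\]
with $\lambda=\varepsilon\EE Y/\EE Y^2$. It shows that a sum of $u$ independent copies of $Y$ is less than $(1-\varepsilon)u\EE Y$ with at most the stated probability.

Couple the two walks until they reach the boundary of the ball. If $x$ is visited $u+1$ times before then, $U(y)$ is at least this sum. The lemma follows as the ball exhausts the network.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $C$, $c$ and the constants in $O(\cdot)$ are absolute. We fix a sufficiently small absolute constant $\eta>0$.

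\subsection{The network}

Take positive integers $\nu_1,\nu_2,\dots$ with
\begin{equation}\label{eq:nu}
\nu_k\le\nu_{k+1}\le2\nu_k,\qquad\sum_{k\ge1}\frac1{\nu_k}\le\eta ,
\end{equation}
and set
\[
N_k=2^{\nu_k},\qquad\gamma_k=2^kN_k,\qquad H_k=\gamma_kN_k^{330},\qquad H_0=H_1.
\]
Then $N_k\ge2^{k/\eta}$, so all the $N_k$ are large. Also $N_{k+1}\le N_k^2$ and $2\gamma_k\le H_{k-1}\le H_k$. When $k$ is understood we write $N$, $\gamma$ and $H$. The exponents are not optimized.

We first put a conductance $c_i$ on each edge $\{i-1,i\}$ of the half-line $\{0,1,2,\dots\}$, whose points we call \emph{levels}. The half-line is divided into consecutive \emph{stages} $k=1,2,\dots$, and stage $k$ into $N_k$ consecutive \emph{cells}. Each cell is a corridor followed by a room.
\begin{itemize}
\item The \emph{corridor} has successive conductances $H',H'/2,\dots,2\gamma,\gamma,2\gamma,\dots,H$. Here $H'=H_{k-1}$ in the first cell of the stage and $H'=H$ in the others. The edge of conductance $\gamma$ is the \emph{bottleneck}.
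\item The \emph{room} has $N^{50}+1$ edges, all of conductance $H$.
\end{itemize}
Stages, cells and rooms include both of their end levels. The last level of stage $k$ is denoted by $\ell_k$.

Now take two copies of this half-line, the \emph{rails}, with vertices $(i,0)$ and $(i,1)$. Identify $(0,0)$ and $(0,1)$ to form $o$. At each of the $N^{50}$ interior levels $i$ of a room, join $(i,0)$ to $(i,1)$ by a \emph{rung}, which is a path of $\Lambda=N^{360}$ edges of conductance $H$. Its vertices are assigned level $i$. Finally, attach a loop of conductance $c_i$ to each rail vertex of level $i\ge1$, and a loop of conductance $c_1$ to $o$.

Let $X$ be the random walk on this network started at $o$. Consecutive $c_i$ differ by a factor of at most $2$, so property (1) of Theorem \ref{thm:example} holds. The two rail vertices at the lower end of a bottleneck will be called \emph{gates}. A gate $x$ has $\pi(x)=5\gamma$.

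On the half-line, a corridor has resistance between $1/\gamma$ and $3/\gamma$, and stage $k$ has resistance between $2^{-k}$ and $4\cdot2^{-k}$. In the network, the effective resistance between two rail vertices, computed within their cell, is at most
\begin{equation}\label{eq:res}
\begin{cases}
2N^{-280}/\gamma&\text{on the same rail of a room},\\
2N^{-20}/\gamma&\text{in the same room},\\
7/\gamma&\text{in the same cell}.
\end{cases}
\end{equation}
For the second bound, spread a unit flow evenly over the $N^{50}$ rungs, each of which has resistance $N^{30}/\gamma$.

Let $R(i)=\sum_{j>i}1/c_j$. Then $R(0)\ge1$, and $R(i)\le8\cdot2^{-k}=8N/\gamma$ in stage $k$. The level of $X$, with consecutive repetitions deleted, is the random walk on the half-line with conductances $c_i$. Hence $X$ is transient, and $h(x)=R(i)/R(0)$ at level $i$. For $x$ of level $i$ in stage $k$ we have
\begin{equation}\label{eq:green}
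\EE_zU(x)\le\pi(x)R(i)\le8N\pi(x)/\gamma\qquad\text{if $x$ is a rail vertex or $z=o$}.
\end{equation}
Indeed, the resistance from a rail vertex to infinity is at most $R(i)$, and for $z=o$ reversibility gives $\EE_oU(x)/\pi(x)=h(x)\EE_oU(o)/\pi(o)$.

\subsection{The return probabilities}

Let $\tau_k$ be the hitting time of level $\ell_k$. Stage $k$ has $O(N^{411})$ vertices, and by \eqref{eq:green} each has $\EE U(x)=O(N^{331})$. Summing over the first $k\le N_k$ stages gives $\EE\tau_k\le CN_k^{743}$. Therefore
\begin{equation}\label{eq:return}
r(n)\le\PP(\tau_k>n)+R(\ell_k)/R(0)\le C2^{-k}\qquad\text{for }n\ge N_k^{750}.
\end{equation}

Let $\rho$ be as in Theorem \ref{thm:example}, and put $t_k=\inf\{n:\rho(n)<2^{-k/2}\}$, which may be infinite. At most $2\log_2(1/\rho(n))$ indices $k\ge1$ have $t_k\le n$. Hence
\[
\sum_{k\ge1}\frac1{\log(t_k+2)}\le\sum_{k\ge1}\sum_{n\ge t_k+2}\frac1{n\log^2n}<\infty .
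\]
Let $s_k=\lfloor\log_2(t_k+2)/800\rfloor$, take a large integer $Q$, and define
\[
\nu_1=Q,\qquad\nu_k=\min\big\{2\nu_{k-1},\max\{Q,s_k\}\big\}.
\]
This sequence is nondecreasing, and $1/\nu_k\le1/(2\nu_{k-1})+1/\max\{Q,s_k\}$. Thus
\[
\sum_{k\ge1}\frac1{\nu_k}\le\frac2Q+2\sum_{k\ge2}\frac1{\max\{Q,s_k\}},
\]
and \eqref{eq:nu} holds when $Q$ is large. Moreover, $N_k^{750}\le t_k$ for all large $k$.

Given a large $n$, choose $k$ with $N_k^{750}\le n<N_{k+1}^{750}$. Then $n<t_{k+1}$, and \eqref{eq:return} gives $r(n)\le C2^{-k}\le2^{-(k+1)/2}\le\rho(n)$. This is property (2).

\subsection{The hidden parity}

An excursion of $X$ into a rung is a \emph{crossing} if it ends on the other rail. A rung is \emph{covered} once all its interior vertices have been visited. Define
\[
\xi_k=(\text{rail of }X_{\tau_k})+\#\{\text{rungs covered by time }\tau_k\}\pmod 2 .
\]
Put $\xi=1$ if all $\tau_k$ are finite and $\xi_k=1$ for all large $k$, and put $\xi=0$ otherwise. This makes sense for every sequence of vertices. For all large $k$, a given finite permutation changes neither $X_{\tau_k}$ nor the set visited by time $\tau_k$. So $\xi$ is $\cE$-measurable.

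We compare $\xi$ with
\begin{equation}\label{eq:xistar}
\xi^*=(\text{rail of }X_t)+\#\{\text{crossings completed by time }t\}\pmod2 ,
\end{equation}
where $t$ is any time after the last visit to $o$ at which $X$ is on a rail. The value does not depend on $t$.

Call a rung \emph{bad} if it is crossed more than once, or if the excursions into it that are not crossings together visit all its interior vertices. If no rung is bad, then at each time $\tau_k$ the number of covered rungs equals the number of crossings, and so $\xi=\xi^*$.

\begin{claim}\label{claim:good}
With probability at least $9/10$, the following hold in every stage.
\begin{enumerate}[(i)]
\item No rung is bad.
\item Every gate $x$ has $U(x)\le N^3$, and every rail vertex $x$ has $U(x)\ge N^{1/3}\pi(x)/\gamma$.
\item For rail vertices $x$ and $y$, possibly equal, the number of steps from $x$ to $y$ differs from $p(x,y)U(x)$ by at most $U(x)^{2/3}$.
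\item Every room has at least $N^{20}/4$ crossings. At most $N^3$ of them end at a vertex not visited before.
\item For every room there is $\theta=O(N^{-10})$ such that, at all levels $i$ of the room,
\[
\log\frac{U(i,0)}{U(i,1)}=\theta+O(N^{-140}).
\]
\end{enumerate}
\end{claim}

Trajectories with these properties will be called \emph{good}. We first finish the proof of the theorem, and prove the claim afterwards.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Only property (3) remains. Fix $K\ge1$, let $\ell=\ell_K$, and let $W$ be the set of rail vertices of level at most $\ell$. Let $\omega$ be the trajectory up to its last visit to $W$. It ends at $(\ell,0)$ or $(\ell,1)$. It determines $\xi^*$ and all occupation numbers up to level $\ell$.

\medskip
\emph{Step 1: classes of paths.}
A \emph{move} is a finite path of positive length and positive probability that meets $W$ exactly at its first and last points. Thus a move is a single step, an excursion into a rung, or an excursion above level $\ell$. Write $p(e)$ for the product of the transition probabilities along a move $e$. By reversibility, a crossing $e$ and its time reversal $\bar e$ satisfy $p(e)=p(\bar e)$.

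The path $\omega$ is a concatenation of moves. Let $\cT$ consist of the moves by which it first enters the vertices of $W\setminus\{o\}$, and let $M(e)$ count all other uses of $e$. The probability $\kappa$ of never returning to $W$ is the same from $(\ell,0)$ and from $(\ell,1)$. When $\cT$ spans $W$, Lemma \ref{lem:BEST} therefore shows that the pair $(\cT,M)$ has probability
\begin{equation}\label{eq:weight}
\kappa\prod_{x\in W}(U(x)-1)!\ \prod_{e\in\cT}p(e)\ \prod_e\frac{p(e)^{M(e)}}{M(e)!}.
\end{equation}

The \emph{active} moves are the loops, the upward steps $(i-1,0)\to(i,0)$ and the downward steps $(i,1)\to(i-1,1)$, where $1\le i\le\ell$. Put two pairs in the same \emph{class} if they have
\begin{itemize}
\item the same $\cT$ and the same $U|_W$,
\item the same $M(e)+M(\bar e)$ for every move $e$ that is a crossing,
\item the same $M(e)$ for every move that is neither active nor a crossing.
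\end{itemize}
The occupation numbers up to level $\ell$ and the total number of crossings in $\omega$ are constant on a class. By \eqref{eq:xistar}, the two possible endpoints of $\omega$ within a class give the two values of $\xi^*$.

Fix a class containing the pair $(\cT,M)$ of a good trajectory. By (ii), $\cT$ spans $W$. We will show that each endpoint has conditional probability at least $1/3$ given this class.

\medskip
\emph{Step 2: the members of the class.}
Number the cells up to level $\ell$ by $j=1,\dots,J$. In statements about cell $j$, the parameter $N$ is that of its stage.

Call a crossing \emph{free} if it is counted by $M$. By (i), each rung has at most one. Suppose that room $j$ has $m_j$ free crossings, of which $a_j$ go from rail $0$ to rail $1$. The net number of all crossings from rail $0$ to rail $1$ in this room is the difference of the net flows along rail $0$ through the two neighbouring bottlenecks. By (ii), its absolute value is at most $N^3+N^6$; the second term allows the next cell to lie in the next stage. Together with (iv), this gives
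\begin{equation}\label{eq:balance}
m_j\ge N^{20}/5,\qquad|2a_j-m_j|\le2N^6 .
\end{equation}

Let $(\cT,M')$ belong to the class. For $1\le i\le\ell$, let $f_i$ be the value of $M'-M$ on $(i-1,0)\to(i,0)$. The net flow from level $i-1$ to level $i$ is $1$ for both pairs, so $M'-M$ also equals $f_i$ on $(i,1)\to(i-1,1)$. Let $f_{\ell+1}$ be the change in the indicator that the endpoint is $(\ell,0)$.

Conservation of flow at $(i,0)$ shows that $f_i=f_{i+1}$ unless a free crossing at level $i$ has been reversed. In that case $f_i-f_{i+1}$ is $2$ if the crossing now starts on rail $0$, and $-2$ if it now starts on rail $1$. In particular, $f$ takes a constant value $g_j$ along corridor $j$. Put $g_{J+1}=f_{\ell+1}$. Then exactly
\begin{equation}\label{eq:number}
a_j+(g_j-g_{j+1})/2
\end{equation}
free crossings of room $j$ now start on rail $0$. Finally, the values of $M'$ on the loops are forced, because the number of moves leaving $x$ is $U(x)-\one_{\{x\text{ is the endpoint}\}}$.

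Conversely, choose an endpoint, integers $g_1,\dots,g_J$ with the parity of $g_{J+1}$, and directions of the free crossings satisfying \eqref{eq:number}. The rules above define a function $M'$ that satisfies the flow condition and gives the same $U|_W$. It yields a member of the class precisely when $M'\ge0$. Thus \emph{all the $g_j$ are even for the original endpoint, and all are odd for the other one.}

\medskip
\emph{Step 3: the weight of a corridor.}
By \eqref{eq:weight}, the probability of $(\cT,M')$ divided by that of $(\cT,M)$ is
\begin{equation}\label{eq:ratio}
\prod_{e\text{ active}}p(e)^{M'(e)-M(e)}\frac{M(e)!}{M'(e)!}.
\end{equation}
Group the factors by the starting vertex $x$ of $e$. Assign $x$ to the corridor or room containing its active rail step, and assign $(\ell,0)$ to the last room. By (iii), every active move from $x$ satisfies
\begin{equation}\label{eq:LLN}
M(e)+d=p(e)U(x)\big(1+O(U(x)^{-1/3})\big)\qquad\text{for }|d|\le U(x)^{2/3}.
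\end{equation}

For $x$ assigned to corridor $j$, let $e_x$ be its active rail step and $e_x^\circ$ its loop. Their counts change by $g_j$ and $-g_j$, respectively. So the corridor contributes $w_j(g_j)$ to \eqref{eq:ratio}, where
\[
w_j(g)=\prod_x\Big(\frac{p(e_x)}{p(e_x^\circ)}\Big)^g\frac{M(e_x)!\,M(e_x^\circ)!}{(M(e_x)+g)!\,(M(e_x^\circ)-g)!}.
\]
The factor belonging to the gate on rail $0$ shows that $w_j(g)=0$ for $|g|>N^3$.

The conductances grow geometrically away from the bottleneck, so (ii) gives $\sum_xU(x)^{-1/3}=O(N^{-1/9})$. By \eqref{eq:LLN},
\[
\log\frac{w_j(g+1)}{w_j(g)}=O(N^{-1/9})\qquad\text{for }|g|\le N^{1/9}.
\]
Lemma \ref{lem:parity} with $L=\lfloor cN^{1/9}\rfloor$ now yields
\begin{equation}\label{eq:evenodd}
\sum_{g\text{ odd}}w_j(g)=e^{O(N^{-2})}\sum_{g\text{ even}}w_j(g).
\end{equation}

\medskip
\emph{Step 4: the weight of a room.}
Suppose that all $w_j(g_j)$ are positive. In room $j$ we then have $|g_j-g_{j+1}|\le2N^6$, and the count of every active move changes by $O(N^{50})$. The rail vertices of the room have $U(x)\ge N^{330}$, so these counts stay positive.

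There are $O(N^{50})$ such moves. By \eqref{eq:LLN}, the room contributes
\[
e^{O(N^{50}N^{50}N^{-110})}\prod_xU(x)^{-d_x}
\]
to \eqref{eq:ratio}, where $d_x$ is the total change in the number of active moves leaving $x$.

We have $d_x=0$ except at the ends of reversed crossings, and at level $\ell$ if the endpoint has changed. A reversed crossing at level $i$ gives the factor $(U(i,0)/U(i,1))^{\pm1}$, with the plus sign if it now starts on rail $0$. By \eqref{eq:number}, these signs add up to $(g_j-g_{j+1})/2$. A change of endpoint gives one more factor of the same form in the last room. Hence (v) implies
\[
\prod_xU(x)^{-d_x}=\exp O\big(N^6N^{-10}+N^{50}N^{-140}\big).
\]
So the room contributes $e^{O(N^{-2})}$, uniformly in the directions of its crossings. By \eqref{eq:balance}, the number of allowed choices of directions is
\[
\binom{m_j}{a_j+(g_j-g_{j+1})/2}=\binom{m_j}{a_j}e^{O(N^{12}/m_j)}=\binom{m_j}{a_j}e^{O(N^{-2})}.
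\]

\medskip
\emph{Step 5: summation.}
Stage $k$ has $N_k$ cells. The sum of \eqref{eq:ratio} over the members of the class with a given endpoint is therefore
\[
\exp O\Big(\sum_kN_k^{-1}\Big)\ \prod_{j=1}^J\bigg[\binom{m_j}{a_j}\sum_{g\equiv g_{J+1}\ (\mathrm{mod}\ 2)}w_j(g)\bigg].
\]
By \eqref{eq:evenodd}, the ratio of the sums for the two endpoints is $e^{O(\eta)}$. It lies in $[1/2,2]$ because $\eta$ is small. Thus each value of $\xi^*$ has conditional probability at least $1/3$ given the class.

The classes of good trajectories have total probability at least $9/10$. Consequently $\PP(\xi^*\ne\zeta)\ge3/10$ whenever $\zeta\in\{0,1\}$ is a function of the occupation numbers up to level $\ell_K$. Since $K$ is arbitrary, approximation in probability extends this bound to all $\sigma(U)$-measurable $\zeta\in\{0,1\}$. Finally, $\PP(\xi\ne\xi^*)\le1/10$ by (i), and property (3) follows.
\end{proof}

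\begin{proof}[Proof of Claim \ref{claim:good}]
By \eqref{eq:nu}, it suffices to show that (i)--(v) fail in stage $k$ with probability $O(1/\nu_k)$. We call a probability \emph{negligible} if it is at most $C\exp(-cN^c)$. A union of polynomially many (in $N$) such events again has negligible probability.

\medskip
(i) By \eqref{eq:green}, the expected number of visits to an end of a rung is at most $G=32N^{331}$, from any starting point. Consider two prescribed types of excursion into this rung, with probabilities $q$ and $q'$ per visit. By the Markov property, they occur at two distinct times with probability at most $2G^2qq'$.

A crossing has probability at most $1/\Lambda$ per visit. So two crossings occur with probability $O(G^2\Lambda^{-2})$. By gambler's ruin, a returning excursion of depth exactly $d\ge1$ has probability at most $d^{-2}$ per visit. Suppose that the returning excursions visit the whole interior, and let $d\ge d'\ge0$ be their greatest depths from the two ends. Then $d+d'\ge\Lambda-1$. Hence $d\ge(\Lambda-1)/2$, and each $d'$ allows at most $d'+1$ values of $d$. This has probability at most
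\[
C\Lambda^{-2}\Big(G+G^2\sum_{d'=1}^{\Lambda}\frac{d'+1}{(d')^2}\Big)=O(N^{-58}\log N).
\]
The stage has $N^{51}$ rungs, so (i) fails with probability $O(1/N)$.

\medskip
(ii) Each of the $2N$ gates has $\EE U(x)\le40N$. By Markov's inequality, the upper bound fails with probability $O(1/N)$.

For the lower bound, embed the level walk in a reflected Brownian motion, placing level $i$ at $R(0)-R(i)$. Stop on reaching the position $b$ of level $\ell_{k+1}$. By the first Ray--Knight theorem \cite[Chapter XI]{RY}, the local times at the points $b-y$, $0\le y<b$, have the joint law of $|B_y|^2$, where $B$ is a planar Brownian motion started at $0$. Stage $k$ corresponds to values of $y$ in $2^{-k}[1/2,6]$. For small $\varepsilon$ we have the classical estimate
\[
\PP\Big(\min_{1/2\le y\le6}|B_y|\le\varepsilon\Big)\le\frac C{\log(1/\varepsilon)}.
\]
Indeed, the expected time spent in the disc of radius $\varepsilon$ during $[1/2,7]$ is $O(\varepsilon^2)$, while it is at least $c\varepsilon^2\log(1/\varepsilon)$ given a visit during $[1/2,6]$. By scaling, outside an event of probability $O(1/\nu_k)$ the local time exceeds $2^{-k}N^{-1/4}=N^{3/4}/\gamma$ throughout stage $k$.

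Consider the excursions from the lower end of a bottleneck that reach its upper end. Their number by local time $N^{3/4}/\gamma$ is Poisson with mean $N^{3/4}/2$, see \cite[Chapter XII]{RY}. Apart from a further event of negligible probability, every cell of the stage therefore has a gate $x$ with $U(x)>u:=\lceil N^{1/2}\rceil$.

Apply Lemma \ref{lem:local} with $\varepsilon=1/2$ and $R=7/\gamma$ to all pairs consisting of a gate and another rail vertex $y$ of its cell. Except with negligible probability, we obtain
\[
U(y)\ge\frac{u\pi(y)}{10\gamma}\ge N^{1/3}\frac{\pi(y)}\gamma .
\]
The last bound also holds for $y=x$.

\medskip
(iii) Generate the walk by giving each rail vertex an independent sequence of i.i.d.\ instructions, each of which runs until the next visit to a rail vertex. By Hoeffding's inequality, the number of steps to $y$ among the first $u$ instructions at $x$ differs from $p(x,y)u$ by more than $u^{2/3}$ with probability at most $2\exp(-2u^{1/3})$. The sum over $u\ge N^{1/3}$ is negligible. Thus (ii) implies (iii) except with negligible probability.

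\medskip
(iv) On (ii), the first $N^{330}$ instructions are used at each of the $2N^{50}$ ends of the rungs of a room. Each instruction is a crossing with probability $1/(4\Lambda)$. The number of crossings among them is binomial with mean $N^{20}/2$, and it is below $N^{20}/4$ with negligible probability.

Let $x,x'$ be the ends of a rung. By \eqref{eq:res}, the expected number of visits to $x$ before $x'$ is first visited is at most $2\pi(x)N^{-20}/\gamma$. Each visit starts a crossing with probability $\gamma N^{-30}/\pi(x)$. So $x'$ is first reached by a crossing with probability at most $2N^{-50}$. The expected number of such crossings in the whole stage is at most $4N$, and Markov's inequality gives the second assertion with failure probability $O(N^{-2})$.

\medskip
(v) Apply Lemma \ref{lem:local} to all ordered pairs $x,y$ of distinct rail vertices of a room, and to all $u\ge N^{1/3}\pi(x)/\gamma-1$. Take $\varepsilon=N^{-140}$ for vertices on the same rail and $\varepsilon=N^{-10}$ otherwise. In both cases \eqref{eq:res} gives the bound $\exp(-\gamma u/(8\pi(x)))$, whose sum over $u$ is negligible.

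On (ii) we may take $u=U(x)-1$, and also exchange the roles of $x$ and $y$. Since $U(x),U(y)\ge N^{330}$, this gives
\[
\frac{U(y)}{\pi(y)}=\big(1+O(\varepsilon)\big)\frac{U(x)}{\pi(x)}.
\]
As $\pi(i,0)=\pi(i,1)$, assertion (v) follows, with $\theta$ equal to the logarithmic ratio at any one level of the room.
\end{proof}

\end{document}
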